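\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
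\numberwithin{equation}{section}

\begin{document}

\title[Sharp error bounds in piezoelectricity]
{Sharp error bounds for the King-Smith and Vanderbilt formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the charge transported by independent electrons in a slowly deformed
insulator, described by a gapped magnetic Schr\"odinger operator which need be neither
periodic nor ergodic. We find an exact expression for the deviation from the
King-Smith and Vanderbilt formula and bound it by $C(\omega+\omega^2/\e)$, where $\e$
is the adiabatic parameter and $\omega$ is a modulus of smoothness of the deformation.
For Gevrey deformations the deviation decays like a stretched exponential, with an
explicit constant in the exponent. Both estimates are optimal, already for
one-dimensional periodic potentials. The formula holds for all deformations of class
$C^s$ with $s>3/2$, and it can fail for $s=3/2$.
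\end{abstract}

\maketitle

\section{Introduction}

When an insulator is slowly deformed, charge flows through its bulk and collects at
its faces. Resta \cite{Re} proposed to define the change of the electronic
polarization as the time integral of this current. King-Smith and Vanderbilt
\cite{KSV} then found that in a perfect crystal the integral is a Berry phase. In
gauge invariant form their formula reads
\begin{equation}\label{KSV}
\Delta\p^{\rm KSV}=\I\int_0^T\D t\;\T\big(P(t)\,[\dot P(t),\nabla P(t)]\big),
\end{equation}
where $P(t)$ is the instantaneous Fermi projector, $\nabla P=\I[P,x]$, and $\T$ is the
trace per unit volume. For a closed cycle of deformations one recovers the quantized
charge of Thouless \cite{Th}.

Formula \eqref{KSV} is an approximation, whose quality depends on the ratio $\e$ of
the atomic time scale to that of the deformation. The first rigorous treatment is due
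to Panati, Sparber and Teufel \cite{PST}. Their main theorem concerns periodic
operators $-\frac12\Delta+V(x,t)$ and asserts an error $\Or(\e^N)$ if $V$ is of class
$C^{N+1}$ in time. Schulz-Baldes and Teufel \cite{ST} obtained errors smaller than any
power for ergodic tight-binding models. De Nittis and Polo Ojito \cite{DP} covered
ergodic operators in the continuum, with an error $\Or(\e^N)$ from $N+2$ time
derivatives. The absence of power law corrections was established earlier for the
quantum Hall effect \cite{KS}, and there are related results for interacting lattice
fermions \cite{MT,BDFL}. On the physical side it is known that the corrections depend
strongly on how the deformation is switched on \cite{PRCS}, and that excited
electron-hole pairs make the polarization drift in time \cite{SIV}.

In this paper we determine how much regularity the formula needs and how small its
error is in terms of that regularity. We also show that no homogeneity of the medium
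is required.

\subsection{Description of the model}

Let $\Hi=\Hi_0=L^2(\R^d;\C^n)$ and $D=-\I\partial_x-\mathbf A(x)$, with a real vector
potential $\mathbf A\in L^2_{\rm loc}$. Let $\Hi_1$ be the form domain of $D^2$, with
norm $(\|\psi\|^2+\|D\psi\|^2)^{1/2}$, and let $\Hi_{-1}$ be its dual. We write
$\|\cdot\|_{i,j}$ for the norm of an operator from $\Hi_i$ to $\Hi_j$. Our
Hamiltonians are the forms
\begin{equation}\label{ham}
H=\tfrac12\,D\cdot MD+\tfrac12\,(a\cdot D+D\cdot a)+V .
\end{equation}
Here $M$ is a constant real symmetric $d\times d$ matrix, and the components of $a$
are bounded functions with values in the Hermitian $n\times n$ matrices. The term
$V:\Hi_1\to\Hi_{-1}$ is bounded and symmetric and commutes with all
$\E^{\I k\cdot x}$. For instance, $V$ may be any form bounded potential. The triples
$(M,a,V)$ form a Banach space $\V$ with norm
$\|H\|_\V=|M|+\|a\|_\infty+\|V\|_{1,-1}$. The velocity operator is
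$v=\I[H,x]=MD+a$.

A deformation is a path $t\mapsto H(t)\in\V$ which is constant outside $I=[0,T]$. The
propagator solves
\begin{equation}\label{schr}
\I\e\,\partial_tU(t,s)=H(t)\,U(t,s),\qquad U(s,s)=\1,\qquad 0<\e\le1 .
\end{equation}
Let $P(t)$ be the Fermi projector of $H(t)$ and $P_0=P(0)$. We put
\[
W(t)=U(t,0)P_0,\qquad \rho(t)=W(t)W(t)^* ,
\]
so that $\rho(t)$ is the state at time $t$.

In an arbitrary medium the trace per volume need not exist. For a cube $\Lambda$ we
therefore set $\T_\Lambda(A)=|\Lambda|^{-1}\Tr(\1_\Lambda A\1_\Lambda)$ and define
\begin{equation}\label{defP}
\Delta\p^\e_\Lambda=\frac1\e\int_0^T\D t\;\T_\Lambda\big(W(t)^*v(t)W(t)\big).
\end{equation}
This is the time integral of the current carried by the electrons which start in
$\Lambda$, that is, in the state $P_0\1_\Lambda P_0$, divided by the volume. Let
$\Delta\p^{\rm KSV}_\Lambda$ be \eqref{KSV} with $\T_\Lambda$ in place of $\T$. The
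quantity to be estimated is
\begin{equation}\label{defE}
\Er(\e)=\limsup_{|\Lambda|\to\infty}\big|\Delta\p^\e_\Lambda-\Delta\p^{\rm KSV}_\Lambda\big| ,
\end{equation}
where the cubes may have arbitrary centers.

\begin{remark}\label{remdef}
If $H(t)$ is periodic, $\T_\Lambda$ converges to
$\T=(2\pi)^{-d}\int\D k\,{\rm tr}$, the integral of the fiber trace over the Brillouin
zone. Cyclicity of the fiber trace gives $\T(W^*vW)=\T(\rho v)$. Hence \eqref{defP}
converges to the polarization $\Delta\p^\e=\e^{-1}\int\T(\rho v)\,\D t$ of
\cite{PST}. The same holds almost surely for ergodic operators and centered cubes.
Indeed, $W$ and $vW$ are covariant and locally Hilbert--Schmidt by Lemmas \ref{prop}
and \ref{trace}, and the trace per volume is cyclic on such operators \cite{BGKS}.
\end{remark}

\subsection{Synopsis}

Let $\omega$ be the $L^1$ modulus of smoothness of $\dot H$, of any order, at scale
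$\e$. We show in Theorem \ref{th1} that
\[
\Er(\e)\le C\,(\omega+\omega^2/\e).
\]
The two terms have a simple meaning. The amplitude for exciting an electron across the
gap is at most of order $\omega$, and it changes the polarization of the final state
by that much. The excited electrons have density $\omega^2$ and can travel a distance
$1/\e$. For deformations of Gevrey order $\sigma$, Theorem \ref{th2} gives
\[
\Er(\e)\le\exp\big(-(\sigma-o(1))\,(g/\Omega\e)^{1/\sigma}\big),
\]
where $g$ is the gap and $\Omega$ is the constant in the Gevrey bound. Theorem
\ref{th3} shows that these rates are attained.

The upper bounds rest on an exact formula, Theorem \ref{th4}, which expresses the
error through the final state alone. That the integrated current is a geometric phase
of the evolved state is known in homogeneous media \cite{SIV,ST,DP}. We compute its
difference from \eqref{KSV} in closed form. To estimate the final state we use the
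classical Riccati form of the super-adiabatic expansion. Optimal truncation of that
expansion, and with it stretched exponential bounds on transition amplitudes for
Gevrey families, go back to Nenciu \cite{Ne}; see also \cite{Ju,EH}. The asymptotic
cyclicity of $\T_\Lambda$, which replaces ergodicity, is an idea from index theory on
open manifolds \cite{Ro}.

Section \ref{smain} contains the precise statements and Section \ref{sprel} the
functional analytic tools. The super-adiabatic estimates are proved in Section
\ref{ssuper} and the upper bounds in Section \ref{sproof}. Section \ref{sopt} is
devoted to optimality.

\section{Main results}\label{smain}

We work throughout under the following two hypotheses.

\begin{assumption}\label{assH}
One has $H(t)=H(0)+\int_0^t\dot H(s)\,\D s$, where $\dot H\in L^1(\R;\V)$ vanishes
outside $I$. There are $c,C>0$ such that $H(t)\ge cD^2-C$ for all $t$.
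\end{assumption}

In particular $H(t)$ is self-adjoint with form domain $\Hi_1$.

\begin{assumption}\label{assgap}
There is a continuous function $E(t)$, constant for $t\le0$ and for $t\ge T$, which
lies in the resolvent set of $H(t)$ for all $t$.
\end{assumption}

We set $P(t)=\1_{(-\infty,E(t))}(H(t))$. We denote by $g>0$ the infimum over $t$ of
the length of the spectral gap containing $E(t)$. With $\Delta_hf(t)=f(t+h)-f(t)$ and
an integer $m\ge1$, define
\[
\omega_m(\e)=\sup_{0<h\le\e}\int_\R\D t\,\|\Delta_h^m\dot H(t)\|_\V .
\]
Since $\dot H$ is integrable, $\omega_m(\e)\to0$ as $\e\to0$.

\begin{theorem}\label{th1}
For every $m\ge1$ there are $C,\e_0>0$ such that
\begin{equation}\label{main}
\Er(\e)\le C\Big(\omega_m(\e)+\frac{\omega_m(\e)^2}{\e}\Big),\qquad 0<\e<\e_0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Suppose that $H\in C^\infty(\R;\V)$ and that, for some $\sigma>1$ and
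$C_0,\Omega>0$,
\begin{equation}\label{gev}
\|H^{(j)}(t)\|_\V\le C_0\,\Omega^j\,(j!)^\sigma,\qquad j\ge1,\ t\in\R .
\end{equation}
Then for every $\theta<\sigma(g/\Omega)^{1/\sigma}$ and all small $\e$,
\[
\Er(\e)\le C\exp(-\theta\,\e^{-1/\sigma}).
\]
Suppose in addition that $H(T)=H(0)$, $E(T)=E(0)$, and that $\dot H(t)$ is bounded on
$\Hi$ uniformly in $t$. Then the error after $\ell$ repetitions of the cycle is at
most $C\ell^{5/2}\exp(-\theta\e^{-1/\sigma})$, for all small $\e$ and all $\ell\ge1$.
\end{theorem}

\begin{theorem}\label{th3}
The following deformations exist. Each satisfies Assumptions \ref{assH} and
\ref{assgap}.
\begin{enumerate}
\item[(a)] For every $\alpha>0$, a family $H(t)=-\frac12\partial_x^2+V(x,t)$ on
$L^2(\R)$, with $V$ smooth and $2\pi$-periodic in $x$, such that
$\omega_m(\e)=\Or(\e^\alpha)$ for $m>\alpha$ and
\begin{equation}\label{lower}
\limsup_{\e\to0}\;\e^{-\min(\alpha,\,2\alpha-1)}\,\Er(\e)>0 .
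\end{equation}
\item[(b)] For all $\sigma>1$ and $\Omega>0$, a family of the same form which
satisfies \eqref{gev} and
\[
\limsup_{\e\to0}\;\e^{1/\sigma}\log\Er(\e)=-\sigma(g/\Omega)^{1/\sigma}.
\]
\item[(c)] For every non-integer $\alpha>0$, a family $H\in C^{1+\alpha}(\R;\V)$ on
$L^2(\R^2)$, with a constant magnetic field and periodic $a$ and $V$, which satisfies
\eqref{lower}.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item The hypotheses of \cite{PST} imply ours. Indeed, a symmetric operator bounded
from $H^2$ to $L^2$ is bounded from $H^1$ to $H^{-1}$ by interpolation, and an
operator bound smaller than one gives a form bound smaller than one. For
$H\in C^{N+1}(\R;\V)$, $N\ge1$, Theorem \ref{th1} with $m=N+1$ yields
$\Er=o(\e^N)$. For $\Er=\Or(\e^N)$ it suffices that $H^{(N)}$ have bounded variation
on $\R$. Thus a linear ramp, switched on and off abruptly, has error $\Or(\e)$.
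\item The current carries a factor $1/\e$. Inserting an $\Or(\e^N)$ approximation of
the state into \eqref{defP} therefore gives only $\Or(\e^{N-1})$. Theorem \ref{th4}
below is what avoids this loss.
\item For $H\in C^s(\R;\V)$, $s>1$, we obtain $\Er=\Or(\e^{\min(s-1,2s-3)})$. Hence
\eqref{KSV} is the adiabatic limit if $s>3/2$. By Theorem \ref{th3}(c) it need not be
for $s=3/2$, and for $s<3/2$ the transported charge can be unbounded as $\e\to0$.
\item Parts (a) and (b) of Theorem \ref{th3} show that Theorems \ref{th1} and
\ref{th2} are optimal within the model of \cite{PST}. The examples in the smaller
H\"older classes use a magnetic field. We do not know whether the H\"older exponents
improve for scalar periodic operators without one. Mobility gaps and interactions are
not treated here.
\end{enumerate}

Our last result is the exact expression for the error. Write $P^\perp=\1-P$. If
$\|\rho-P\|<1$, then $\ran\rho$ is a graph over $\ran P$, that is,
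$\ran\rho=\ran(P+Z)$ for a unique bounded operator $Z=P^\perp ZP$.

\begin{theorem}\label{th4}
Let $\e>0$ be such that $\sup_{t\in I}\|\rho(t)-P(t)\|<1$. Then, as
$|\Lambda|\to\infty$,
\begin{equation}\label{exact}
\Delta\p^\e_\Lambda-\Delta\p^{\rm KSV}_\Lambda=\I\,\T_\Lambda\Big((\1+Z^*Z)^{-1}
\big(Z^*\nabla P-(\nabla P)Z+Z^*\nabla Z\big)P\Big)+o(1),
\end{equation}
where $P$ and $Z$ are evaluated at time $T$.
\end{theorem}

\section{Technical preliminaries}\label{sprel}

Constants denoted by $C$ do not depend on $\e$, $t$ or $\Lambda$. Time derivatives are
understood almost everywhere and in the strong sense.

\subsection{Operator spaces and the propagator}

Put $A_k=\E^{-\I k\cdot x}A\E^{\I k\cdot x}$. Let $\B$ be the algebra of bounded
operators $A$ on $\Hi$ for which $\nabla A=\I[A,x]$ is bounded. Equivalently, $A_k$ is
strongly $C^1$ in $k$, and $\nabla A$ is its gradient at $k=0$. The algebra $\B$ is
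closed under adjoints and bounded inverses. The derivation $\nabla$ is weakly closed,
so that it commutes with integrals. Let $\A\subset\B$ be the Banach algebra with norm
\[
\|A\|_\A=\|A\|_{-1,1}+\|\nabla A\|_{-1,1}.
\]

Take a circle $\mathcal C_t$ through $E(t)$ which encloses the spectrum below $E(t)$.
By compactness we may arrange that $R_z=(H(t)-z)^{-1}$ is bounded from $\Hi_{-1}$ to
$\Hi_1$ uniformly in $t$ and $z\in\mathcal C_t$. We use
\begin{equation}\label{riesz}
P=\frac{\I}{2\pi}\oint_{\mathcal C_t}\D z\,R_z,\qquad
\Li(B)=\frac{\I}{2\pi}\oint_{\mathcal C_t}\D z\,R_zP^\perp BPR_z .
\end{equation}
Then $\Li(B)=P^\perp\Li(B)P$ and $[H,\Li(B)]=P^\perp BP$. The same operator is given
by $\int_0^\infty\E^{-\tau H}P^\perp BP\,\E^{\tau H}\,\D\tau$, and therefore
\begin{equation}\label{Lg}
\|\Li(B)\|\le\|B\|/g .
\end{equation}

Keep the contour fixed and vary $H$. The Neumann series and $\nabla R_z=-R_zvR_z$ show
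that \eqref{riesz} defines analytic functions of $H$ on a ball around $H(t)$ in the
complexification of $\V$. The radius and the bounds are uniform in $t$. The functions
$P$ and $HP$ take values in $\A$, while $\Li$ takes values in the bounded maps on $\A$
and in the bounded maps on the space of all bounded operators on $\Hi$. In particular
$t\mapsto P(t)$ is absolutely continuous in $\A$. Moreover, since
\begin{equation}\label{Hk}
H_k=H+k\cdot v+\tfrac12\,k\cdot Mk\in\V ,
\end{equation}
the function $k\mapsto P(t)_k\in\A$ is analytic and bounded on a fixed complex ball.

\begin{lemma}\label{prop}
There is a unique unitary propagator such that, for $\psi\in\Hi_1$, the function
$U(t,s)\psi$ is bounded in $\Hi_1$ and solves \eqref{schr} in $\Hi_{-1}$. It satisfies
$\|U(t,s)\|_{1,1}\le C$. If $A\in\B$ and $\|A\|_{0,1}<\infty$, then
\begin{equation}\label{duh}
\nabla(U(t,s)A)=U(t,s)\nabla A-\frac\I\e\int_s^t\D\tau\,U(t,\tau)\,v(\tau)\,U(\tau,s)A .
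\end{equation}
In particular $\|\nabla W(t)\|\le C/\e$ for $t\in[-1,T]$. For fixed $\e$ and $H(0)$,
the operator $W^*vW$ depends on $\dot H\in L^1$ continuously in norm, uniformly in
$t\in I$.
\end{lemma}

\begin{proof}
The construction is classical \cite{Ki}. Replace $H$ by a step function with values
$H(t_i)$. The form of $H(t_i)+C$ is conserved between the jumps, and at a jump it
grows at most by the factor $1+C\|H(t_{i+1})-H(t_i)\|_\V$. The approximate propagators
are thus uniformly bounded on $\Hi_1$, and by duality on $\Hi_{-1}$. For two such
propagators Duhamel's formula gives
\[
\|U-U'\|_{1,-1}\le C\e^{-1}\textstyle\int\|H-H'\|_\V\,\D t,\qquad
\|U-U'\|_{1,0}^2\le C\|U-U'\|_{1,-1}.
\]
This proves convergence, and it proves the last assertion as well, because $vW$ is
bounded. Uniqueness follows from conservation of the norm.

The propagator of $H_k$ is $U_k$. Write $(UA)_k-UA=U_k(A_k-A)+(U_k-U)A$, apply
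Duhamel's formula with \eqref{Hk} to the last term, and differentiate at $k=0$. This
gives \eqref{duh}.
\end{proof}

\subsection{The trace per volume}

We write $A\simeq B$ if $\T_\Lambda(A-B)\to0$ as $|\Lambda|\to\infty$, and
$\|\cdot\|_{S^p}$ for the Schatten norms. All cubes have side at least one.

\begin{lemma}\label{trace}
Let $B=P(t)BP(s)$ be bounded.
\begin{enumerate}
\item[(i)] $\|\1_\Lambda P(t)\|_{S^1}\le C|\Lambda|$. In particular
$|\T_\Lambda(B)|\le C\|B\|$.
\item[(ii)] $AB\simeq BA$ for every $A\in\B$.
\item[(iii)] If $s=t$ and $B\in\B$, then $P(t)(\nabla B)P(t)\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\chi_m$, $m\in\Z^d$, be the characteristic functions of the unit cubes, and
fix an even $p>d$. The operators $\chi_m(1+D^2)^{-1/2}$ are uniformly bounded in
$S^p$. For $\mathbf A=0$ this is the standard bound on products $f(x)h(-\I\partial_x)$
\cite[Theorem 4.1]{Si}. The general case follows from the diamagnetic inequality,
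since pointwise domination preserves $S^p$ bounds for even $p$
\cite[Theorem 2.13]{Si}. Hence $\|\chi_mP_k\|_{S^p}\le C$ for small complex $k$. By
analytic continuation,
$\chi_mP\chi_{m'}=\chi_m\E^{\I k\cdot x}P_k\E^{-\I k\cdot x}\chi_{m'}$. Taking $k$
imaginary, as in the Combes--Thomas argument, we get
$\|\chi_mP\chi_{m'}\|_{S^p}\le C\E^{-c|m-m'|}$. Now write $P=P^p$, insert
$\sum_m\chi_m=\1$ after each factor and apply H\"older's inequality. The result is
$\|\chi_mP\|_{S^1}\le C$.

(ii) Take a smooth function $0\le\chi^0\le1$, supported in the unit cube and equal to
one outside a boundary layer of width $\eta$. Let $\chi$ be its rescaling to the cube
$\Lambda$ of side $L$. By the proof of (i), replacing $\1_\Lambda$ by $\chi$ changes
$\T_\Lambda(AB)$ and $\T_\Lambda(BA)$ by $\Or(\eta+L^{-1})$. Since
$\|[\E^{\I k\cdot x},A]\|\le C|k|\,\|\nabla A\|$, Fourier inversion gives
$\|[\chi,A]\|\le C_\eta\|\nabla A\|/L$. Therefore
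\[
\Tr(\chi AB\chi)-\Tr(\chi BA\chi)=\Tr([\chi,A]B\chi)+\Tr(\chi B[\chi,A])
\]
is of order $C_\eta|\Lambda|/L$. Let $L\to\infty$ and then $\eta\to0$.

(iii) The operator
$\1_\Lambda(\nabla B)\1_\Lambda=\I[\1_\Lambda B\1_\Lambda,x\1_\Lambda]$ has trace
zero. On the other hand $\nabla B=(\nabla P)B+P(\nabla B)P+B\nabla P$. The components
of $(\nabla P)P$ belong to $\B$ and $P(\nabla P)P=0$. So (ii) gives
$(\nabla P)PB\simeq B(\nabla P)P=0$, and likewise $B\nabla P\simeq0$.
\end{proof}

\section{The super-adiabatic theorem}\label{ssuper}

It is convenient to start the evolution at $t=-1$, which changes nothing since
$\rho(t)=P_0$ for $t\le0$. We look for an almost invariant subspace in the form
$\ran(P+X)$. A \emph{corrector} is an absolutely continuous map $X:[-1,T]\to\A$ with
\[
X=P^\perp XP,\qquad \|X\|\le\tfrac14,\qquad X(-1)=X(T)=0,
\]
whose \emph{residual}
\begin{equation}\label{res}
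\rr=\e^{-1}[H,X]-\I\,P^\perp\big(\dot P+\dot X+X\dot PX\big)P
\end{equation}
is integrable in $\A$. We first show that the residual controls the excited part
$P(T)^\perp W(T)$ of the final state.

\begin{proposition}\label{stab}
Let $X$ be a corrector and put $G=(P^\perp-X)W$. Then, for all $t\in[-1,T]$,
\begin{equation}\label{stab1}
\|\rho(t)-P(t)\|\le\frac14+\int_{-1}^T\|\rr\|\,\D s,\qquad
\|G(t)\|\le2\int_{-1}^T\|\rr\|\,\D s .
\end{equation}
If moreover $\sup_t\|X\|_\A\le1$, then
\begin{equation}\label{stab2}
\|\nabla G(t)\|\le\frac C\e\int_{-1}^T\|\rr\|_\A\,\D s .
\end{equation}
\end{proposition}

\begin{proof}
Let $F=P+X$ and $Q=\1-F$, so that $F^2=F$ and $G=QW$. Differentiating $PX=0$ and
$XP^\perp=0$ gives $P\dot X=-\dot PX$ and $\dot XP^\perp=X\dot P$. With these
relations \eqref{res} becomes
\begin{equation}\label{Feq}
\dot F+\tfrac\I\e[H,F]=\I\rr+P\dot P-\dot PX+X\dot P-X\dot PX=\I\rr+F\dot PQ .
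\end{equation}

Let $\Pi=F(\1+X^*X)^{-1}F^*$ be the orthogonal projector onto $\ran F$. One has
$\|\Pi-P\|\le\|X\|$. The operator $S=\dot\Pi+\frac\I\e[H,\Pi]$ is self-adjoint and
off-diagonal with respect to $\Pi$. From $\Pi F=F$ and \eqref{Feq},
\[
\Pi^\perp SF=\Pi^\perp\big(\dot F+\tfrac\I\e[H,F]\big)=\I\,\Pi^\perp\rr .
\]
Since $\|F\psi\|\ge\|\psi\|$ on $\ran P$, it follows that
$\|S\|=\|\Pi^\perp S\Pi\|\le\|\rr\|$. The derivative of $U(t,0)^*\Pi(t)U(t,0)$ is
$U^*SU$, and $\Pi(-1)=P_0$. Hence $\|\rho-\Pi\|\le\int\|\rr\|$. As $Q\Pi=0$, we have
$G=Q(\rho-\Pi)W$, and \eqref{stab1} follows.

By \eqref{Feq} and $G(-1)=0$,
\[
G(t)=-\int_{-1}^t\D s\,U(t,s)\,\Gamma(s),\qquad \Gamma=F\dot PG+\I\rr W .
\]
Let $\delta=\int\|\rr\|_\A$. Since $\|\dot P\|_\A$ is integrable, \eqref{stab1} gives
$\int\|\Gamma\|_{0,1}\le C\delta$. Also
\[
\|\nabla\Gamma\|\le C\|\dot P\|_\A\big(\delta+\|\nabla G\|\big)+C\e^{-1}\|\rr\|_\A .
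\]
Formula \eqref{duh} now yields
$\|\nabla G(t)\|\le C\delta/\e+C\int_{-1}^t\|\dot P\|_\A\|\nabla G\|\,\D s$.
Gronwall's lemma proves \eqref{stab2}.
\end{proof}

\begin{proposition}\label{adia}
For all small $\e$ there are correctors with the following properties.
\begin{enumerate}
\item[\textbf{(A)}] {\bf Finite regularity:} Given $m\ge1$, one has
$\sup_t\|X\|_\A\le1$ and $\int\|\rr\|_\A\,\D t\le C\omega_m(\e)$.
\item[\textbf{(B)}] {\bf Gevrey regularity:} Given \eqref{gev} and
$\theta<\sigma(g/\Omega)^{1/\sigma}$, the corrector vanishes outside $I$ and
$\sup_t\|\rr\|\le C\exp(-\theta\e^{-1/\sigma})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $H$ is smooth, and define
\begin{equation}\label{rec}
X_1=\I\Li(\dot P),\qquad
X_{n+1}=\I\Li\Big(\dot X_n+\sum_{p+q=n}X_p\dot PX_q\Big),
\end{equation}
where $p,q\ge1$. The residual of $X=\sum_{n=1}^N\e^nX_n$ is
\begin{equation}\label{resN}
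-\I\,P^\perp\Big(\e^N\dot X_N+\sum_{p,q\le N,\ p+q\ge N}\e^{p+q}X_p\dot PX_q\Big)P .
\end{equation}
Let us regard $H$ and its derivatives $\xi_j=H^{(j)}$ as independent variables, and
read the dot in \eqref{rec} and \eqref{resN} as the formal derivative
$\partial_*=\partial_H[\xi_1]+\sum_j\partial_{\xi_j}[\xi_{j+1}]$. By induction,
$X_n=X_n(H;\xi_1,\dots,\xi_n)$ is a finite sum of multilinear expressions in
$\xi_{j_1},\dots,\xi_{j_l}$ of weight $j_1+\dots+j_l=n$. Their coefficients are
$\A$-valued analytic functions of $H$, uniformly bounded near the path.

\smallskip
\emph{Proof of (A).} We keep the true $H(t)$ in the coefficients and smooth only the
derivatives. Choose $\phi_0\in C_c^\infty((0,1))$ with integral one. Let $\phi$ be its
convolution with $m$ copies of $\1_{[0,1]}$, and put
\[
b(t)=\sum_{l=1}^m(-1)^{l+1}\binom ml\int\D y\,\phi(y)\,\dot H(t+l\e y).
\]
The function $b$ is smooth, is supported in $[-m(m+1)\e,T]$, and satisfies
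$\int\|b\|_\V\le C$. We have
$\dot H-b=(-1)^m\int\phi(y)\Delta^m_{\e y}\dot H\,\D y$. The $m$th derivative of the
$l$th integral in $b$ equals
$(l\e)^{-m}\int\phi_0(y)\Delta^m_{l\e}\dot H(t+l\e y)\,\D y$. Since
$\omega_m(l\e)\le l^m\omega_m(\e)$, we obtain
\begin{equation}\label{jack}
\int\|\dot H-b\|_\V\,\D t+\e^m\int\|b^{(m)}\|_\V\,\D t\le C\omega_m(\e).
\end{equation}

Set $\xi_j=b^{(j-1)}$ and $X(t)=\sum_{n=1}^m\e^nX_n(H(t);\xi_1(t),\dots,\xi_n(t))$.
For $j\le m+1$,
\[
\e^j\|\xi_j(t)\|_\V\le C\int_t^{t+m(m+1)\e}\|\dot H\|_\V\,\D s ,
\]
which tends to zero uniformly in $t$. So $\sup_t\|X\|_\A\to0$, and $X$ vanishes at
$-1$ and at $T$. Along our path the time derivative is
$\partial_*+\partial_H[\dot H-b]$. The residual is therefore the formal expression
\eqref{resN} with $N=m$, plus a term bounded in $\A$ by $C\|\dot H-b\|_\V$. The latter
is controlled by \eqref{jack}, and so is the part of \eqref{resN} that is linear in
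$\xi_{m+1}$. For the remaining terms it suffices to show that
\begin{equation}\label{GN}
\int\D t\prod_i\e^{j_i}\|\xi_{j_i}\|_\V\le C\e^{m+1}\int\D t\,\|b^{(m)}\|_\V
\qquad\text{if } j_i\le m,\quad w=\sum_ij_i\ge m+1 .
\end{equation}

We use the covering argument behind the Gagliardo--Nirenberg inequalities. Let
$\nu(J)=\int_J\|b^{(m)}\|_\V$. Starting from $t=-1$, choose consecutive intervals $J$
with $|J|^m\nu(J)=1$. This is possible until the remaining half-line has $\nu=0$, and
there $b$ is a polynomial, hence zero. For small $\e$, \eqref{jack} gives $|J|\ge\e$,
so finitely many intervals cover the support of $b$. On each of them the elementary
interpolation inequality for intermediate derivatives gives, for $1\le j\le m$,
\[
\sup_J\|\xi_j\|_\V\le C\Big(|J|^{-j}\int_J\|b\|_\V+|J|^{m-j}\nu(J)\Big)\le C|J|^{-j}.
\]
The contribution of $J$ to \eqref{GN} is thus at most
$C|J|(\e/|J|)^w\le C\e^{m+1}\nu(J)$. Summing over $J$ proves \eqref{GN}, and with it
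(A).

\smallskip
\emph{Proof of (B).} We use \eqref{rec} with the true derivatives and estimate it by
the method of majorants. Fix a small $\eta>0$ and put
\[
N=\big\lfloor(g/\Omega\e)^{1/\sigma}\big\rfloor,\qquad
r=\frac{1-\eta}{\Omega}\,\big((N+1)!\big)^{-\frac{\sigma-1}{N+1}},\qquad
h(y)=C_0\sum_{j=1}^{N+1}(j!)^{\sigma-1}(\Omega y)^j .
\]
Since $(j!)^{1/j}$ increases, the $j$th term of $h(r)$ is at most $C_0(1-\eta)^j$. For
fixed $j$ it tends to zero with $\e$. Hence $h(r)\to0$ and $rh'(r)\to0$.

By analyticity in $H$ there is $C_1$ such that, for $1\le j\le N+1$, both
$\|P^{(j)}(t)\|/j!$ and $\|\Li^{(j)}(t)\|/j!$ are bounded by the coefficient of $y^j$
in $\sum_{l\ge1}(C_1h(y))^l$. Here $\Li$ acts on the bounded operators on $\Hi$.
Together with \eqref{Lg} this shows that
\[
|\Li|:=\sum_{j=0}^N\frac{r^j}{j!}\sup_t\|\Li^{(j)}\|\le\frac1g+o(1),\qquad
\kappa:=\max_{0\le j\le N}\frac{r^{j+1}}{j!}\sup_t\|P^{(j+1)}\|=o(1).
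\]
For operator valued functions $f$ and $1\le n\le N+1$ define
\[
[f]_n=\max_{0\le j\le N+1-n}\ \frac{r^{n+j}}{(n+j-1)!}\,\sup_t\|f^{(j)}(t)\| ,
\]
so that $[\dot P]_1=\kappa$. We have
\[
[\dot f]_{n+1}\le[f]_n,\qquad [\Li f]_n\le|\Li|\,[f]_n,\qquad
[f_1f_2]_{p+q}\le\frac{(p-1)!\,(q-1)!}{(p+q-1)!}\,[f_1]_p[f_2]_q .
\]
The first inequality is immediate. The second follows from Leibniz' rule and
$\binom ji(n+j-i-1)!\le(n+j-1)!/i!$. The third follows by comparison with Leibniz'
rule for $(r-y)^{-p}(r-y)^{-q}$ at $y=0$.

Let $\gamma=(1+\eta)/g$. For small $\e$ we have $\kappa\le\frac14$ and
$|\Li|(1+\kappa^2)\le\gamma$. Since $\sum_{p+q=n}(p-1)!\,(q-1)!\le n!$, induction in
\eqref{rec} gives $[X_n]_n\le\kappa\gamma^n$ for $n\le N$. With $\mu=\e\gamma/r$ and
$a_n=\mu^n(n-1)!$ this implies
\[
\e^n\|X_n\|\le\kappa a_n,\qquad \e^N\|\dot X_N\|\le\kappa\mu^NN!/r,\qquad
\|\dot P\|\le\kappa/r .
\]
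By Stirling's formula $\mu N\to\frac{1+\eta}{1-\eta}\,\E^{1-\sigma}$, which is smaller
than one for small $\eta$. So $a_1,\dots,a_N$ decrease, and
$\|X\|\le\kappa N\mu\le\frac14$. If $p,q\le N$ and $p+q\ge N$, then
$a_pa_q\le\mu^NN!$. Indeed, $a_q\le a_{N-p}$ if $p<N$, and $a_q\le1$ if $p=N$. Now
\eqref{resN} yields
\[
\|\rr\|\le\frac{1+N^2}{r}\,\mu^NN!
=\exp\Big(-N\Big(\sigma-\log\frac{1+\eta}{1-\eta}+o(1)\Big)\Big).
\]
As $\eta$ is arbitrary, this is the asserted bound. Finally, $X$ vanishes outside
$(0,T)$ because all derivatives of $H$ do.
\end{proof}

\section{Proof of the main results}\label{sproof}

We fix a space direction and let $\nabla$, $v$ and $\Delta\p$ denote the corresponding
components.

\subsection{Proof of Theorem \ref{th4}}

By \eqref{duh} and $P_0(\nabla P_0)P_0=0$,
\begin{equation}\label{step1}
\Delta\p^\e_\Lambda=\I\,\T_\Lambda\big(W^*(\nabla W)P_0\big)\big|_{t=T}.
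\end{equation}
Put $u=PW$. Since $\|\rho-P\|<1$, the operator $u$ maps $\ran P_0$ bijectively onto
$\ran P$. Its inverse, extended by zero, is $u^{-1}=(u^*u+P_0^\perp)^{-1}u^*\in\B$.
Moreover $Z=P^\perp Wu^{-1}\in\B$ and $W=(P+Z)u$. We shall show that
\[
Y=u^{-1}(\nabla u)P_0
\]
reproduces \eqref{KSV} without any error.

Differentiation of $u=PW$ gives
\[
\dot u=(\dot P+K)u,\qquad K=\dot PZ-\tfrac\I\e HP=PKP\in\B .
\]
The integrated form of this equation shows that $\nabla u$ is absolutely continuous
too. From $u^{-1}u=P_0$ and $u^{-1}P^\perp=0$ we get
$\partial_tu^{-1}=u^{-1}(\dot P-K)$. Therefore
\[
\dot Y=u^{-1}\big(2\dot P\,\nabla u+(\nabla\dot P+\nabla K)u\big)P_0 .
\]
Now $P\dot P=P\dot PP^\perp$ and $P^\perp\nabla u=(\nabla P)u$. Applying $\nabla$ to
$P\dot PP=0$ also gives $P(\nabla\dot P)P=-P(\nabla P\,\dot P+\dot P\,\nabla P)P$.
Hence
\[
\dot Y=u^{-1}\big([\dot P,\nabla P]+\nabla K\big)u
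\simeq P[\dot P,\nabla P]+P(\nabla K)P\simeq P[\dot P,\nabla P],
\]
by parts (ii) and (iii) of Lemma \ref{trace}. At fixed $\e$, part (i) bounds
$\T_\Lambda$ of each of these operators by a constant times $1+\|\dot H(t)\|_\V$.
Since $Y(0)=0$, dominated convergence gives
\begin{equation}\label{step2}
\I\,\T_\Lambda(Y(T))=\Delta\p^{\rm KSV}_\Lambda+o(1).
\end{equation}

It remains to compare \eqref{step1} with \eqref{step2}. Write $F=P+Z$. From
$W^*W=P_0$ we get $u^*F^*F=u^{-1}$, so that
$W^*(\nabla W)P_0=Y+u^*F^*(\nabla F)u$. Using $P\nabla Z=-(\nabla P)Z$ we arrive at
\begin{equation}\label{exact2}
\Delta\p^\e_\Lambda-\Delta\p^{\rm KSV}_\Lambda
=\I\,\T_\Lambda\Big(u^*\big(Z^*\nabla P-(\nabla P)Z+Z^*\nabla Z\big)u\Big)+o(1).
\end{equation}
Finally $uu^*=(\1+Z^*Z)^{-1}P$, and Lemma \ref{trace}(ii) turns \eqref{exact2} into
\eqref{exact}. \qed

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

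Take the corrector of Proposition \ref{adia}. For small $\e$, \eqref{stab1} gives
$\|\rho-P\|\le\frac12$ on $I$. Thus \eqref{exact2} applies and $\|u^{-1}\|\le2$. At
time $T$ we have $X=0$, hence $G=P^\perp W=Zu$ and
$(\nabla Z)u=\nabla G-Z\nabla u$. Lemma \ref{trace}(i) then gives
\begin{equation}\label{final}
\Er(\e)\le C\big(\|G\|+\|G\|\,\|\nabla G\|+\|G\|^2\,\|\nabla u\|\big)\big|_{t=T}.
\end{equation}
In case (A), Proposition \ref{stab} yields $\|G\|\le C\omega_m$ and
$\|\nabla G\|\le C\omega_m/\e$, while $\|\nabla u\|\le C/\e$. This proves Theorem
\ref{th1}.

In case (B) we only need the consequence
\begin{equation}\label{crude}
\Er(\e)\le C\,\|G(T)\|\,\big(1+\|\nabla W(T)\|\big)
\end{equation}
of \eqref{final}. Let $\delta=\int_0^T\|\rr\|\,\D t$. Then $\Er\le C\delta/\e$, and
the factor $1/\e$ is absorbed by a slight decrease of $\theta$.

For $\ell$ cycles we repeat the corrector periodically. The integral of the residual
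becomes $\ell\delta$, and the constant in \eqref{crude} does not change. As $\dot H$
is bounded on $\Hi$, the energy grows at most linearly in time. Thus
$\|W(t)\|_{0,1}\le C\ell^{1/2}$ for $0\le t\le\ell T$, and \eqref{duh} gives
$\|\nabla W(\ell T)\|\le C\ell^{3/2}/\e$. If $\ell\delta\le\frac14$, then
\eqref{crude} applies and $\Er\le C\ell^{5/2}\delta/\e$. Otherwise the same bound
follows from the trivial estimates $|\Delta\p^\e_\Lambda|\le C\ell^{3/2}/\e$ and
$|\Delta\p^{\rm KSV}_\Lambda|\le C\ell$. \qed

\section{Optimality of the error bounds}\label{sopt}

We now prove Theorem \ref{th3}. In all examples the thermodynamic limit exists and we
drop the index $\Lambda$. The deformations are built from smooth pulses, the $j$th of
which is tuned to a value $\e_j\le\e_{j-1}/2$ of the adiabatic parameter. The pulses
tend to zero in $W^{1,1}$ with $\e_j$. By the last assertion of Lemma \ref{prop}, we
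can therefore choose the $\e_j$ inductively so that later pulses do not spoil the
lower bounds already obtained. It thus suffices to study one new pulse as $\e\to0$,
with finitely many earlier ones held fixed.

\subsection{A one-dimensional crystal}

For a small fixed $\lambda>0$ let
\[
H(t)=H_0+\im\big(f(t)\E^{\I x}\big),\qquad H_0=-\tfrac12\partial_x^2+\lambda\cos x ,
\]
where $|f|\le\lambda/2$ and $f(0)=f(T)=0$. We fill the lowest band. The operator
$H(t)$ is a translate of the Mathieu operator with amplitude $|\I\lambda+f|$, so the
first gap stays open. For small amplitudes this gap increases with the amplitude.
Hence, if $f$ is real, $g$ is the first gap of $H_0$. The expression \eqref{KSV} is
the Chern number of the occupied bundle over the $(k,t)$-torus. It vanishes, since $f$
can be scaled to zero without closing the gap. So $\Er(\e)=|\Delta\p^\e|$.

Let $E_n(k)$ and $\phi_n(k)$, $n\ge0$, $|k|\le\frac12$, be the bands and Bloch
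functions of $H_0$. Put $\Delta_n=E_n-E_0$, and write $A_{nn'}$ for matrix elements in
this basis. We use the following standard facts \cite[Section XIII.16]{RS}. The
eigenvalues are simple for $0<|k|<\frac12$. The function $\Delta_1$ is even, has
negative derivative on $(0,\frac12)$, and has a non-degenerate minimum at
$k=\frac12$, equal to the gap. For small $\lambda$ one has
$\Delta_1=\frac12-|k|+o(1)$ and $\Delta_n\ge\frac12-o(1)$ for $n\ge2$.

The pulses will have disjoint supports, ordered in time. Suppose the earlier ones end
at $t_0$. By Theorem \ref{th1} and the proof of \eqref{stab1}, the charge transported
until $t_0$ and the norm $\|\rho(t_0)-P_0\|$ are smaller than any power of $\e$. If
these pulses have Gevrey order $\sigma'$, both are
$\Or(\exp(-c\e^{-1/\sigma'}))$. Since the energy is bounded, their effect on the
charge transported after $t_0$ is at most $C\e^{-1}\|\rho(t_0)-P_0\|$. This will be
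negligible in each case, so we may consider a single pulse $f$.

Let $\beta=\e^{-1}\int|f|\,\D t\le1$. In each fiber the Dyson series gives, in the
$H^1$ norm and up to a phase,
\begin{equation}\label{dyson}
\ph(t)=\phi_0-\frac\I\e\int_0^t\D s\,\E^{-\I(H_0-E_0)(t-s)/\e}
\im\big(f(s)\E^{\I x}\big)\phi_0+\Or(\beta^2),
\end{equation}
and $\Delta\p^\e=(2\pi\e)^{-1}\int\D k\int_0^T\D t\,\langle\ph,v\ph\rangle$.

Suppose first that $f$ is real, and put $w=\sin x$. The term of order zero in the
current integrates to zero, because $v_{00}=E_0'$. The real part of $v_{0n}w_{n0}$ is
odd in $k$, by complex conjugation. Performing the time integral we find
\begin{equation}\label{lin}
\Delta\p^\e=\frac1\e\int_0^T\D t\,f(t)\,\Phi\Big(\frac{T-t}\e\Big)
+\Or\Big(\frac{\beta^2(T-t_1)}{\e}\Big),
\end{equation}
where $t_1$ is the time at which the pulse starts and
\[
\Phi(\tau)=\frac1\pi\int\D k\sum_{n\ge1}\frac{\im(v_{0n}w_{n0})}{\Delta_n}
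\sin(\Delta_n\tau)=:\int_{[g,\infty)}\sin(\nu\tau)\,\D\mathsf m(\nu).
\]
The signed measure $\mathsf m$ is finite by the Cauchy--Schwarz inequality. At
$k=\frac12$, as $\lambda\to0$, the functions $\phi_0$ and $\phi_1$ tend to normalized
multiples of $\sin(x/2)$ and $\cos(x/2)$, so that $v_{01}w_{10}\to\I/4$. Consequently
$\mathsf m$ has density $(c+o(1))(\nu-g)^{-1/2}$ as $\nu\downarrow g$, with $c\ne0$.
In particular $\Phi$ does not vanish identically.

\begin{proof}[Proof of Theorem \ref{th3}(a)]
Let $\alpha\ge1$. Choose a real $\psi\in C_c^\infty((0,\infty))$ with
$\int\psi\Phi\ne0$, and let $f(t)=\e^\alpha\psi((T-t)/\e)$. Then \eqref{lin} gives
$\Delta\p^\e=\e^\alpha\int\psi\Phi+\Or(\e^{2\alpha})$, as required.

Let now $\alpha<1$. We take $f(t)=\e^\alpha\psi((t-t_1)/\e)$ with a complex
$\psi\in C_c^\infty((0,\infty))$ and a fixed $t_1\in(t_0,T/2)$. By \eqref{dyson}, the
component of $\ph$ orthogonal to $\phi_0$ after the pulse is the free evolution of
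$\e^\alpha\sum_{n\ge1}\zeta_n\phi_n+\Or(\e^{2\alpha})$, where
\[
\zeta_n=-\I\int\D\tau\,\E^{\I\Delta_n\tau}
\big\langle\phi_n,\im(\psi(\tau)\E^{\I x})\phi_0\big\rangle .
\]
The duration of the pulse contributes $\Or(\e^\alpha)$ to the charge. So do the
oscillating cross terms between $\phi_0$ and its orthogonal complement. For
$0<|k|<\frac12$ the time average of $v$ is its diagonal part, with entries $E_n'$. The
weight of $\phi_0$ is one minus that of the other bands. Hence, by dominated
convergence,
\[
\Delta\p^\e=\e^{2\alpha-1}\,\frac{T-t_1}{2\pi}\,\big(J+o(1)\big),\qquad
J=\int\D k\sum_{n\ge1}|\zeta_n|^2\Delta_n' .
\]
To make $J\ne0$ we use a travelling wave,
$\psi(\tau)=L^{-1/2}\psi_0(\tau/L)\E^{-\I\nu\tau}$, with $\nu=\Delta_1(\frac14)$ and a
nonzero $\psi_0\in C_c^\infty((0,\infty))$. As $L\to\infty$ only the resonances $n=1$,
$k=\pm\frac14$ contribute, and $J$ converges to a positive multiple of
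\[
\big|(\E^{\I x})_{10}(-\tfrac14)\big|^2-\big|(\E^{\I x})_{10}(\tfrac14)\big|^2 .
\]
This difference tends to one as $\lambda\to0$, because $\phi_0$ and $\phi_1$ then
become plane waves with momenta $k$ and $k-{\rm sgn}\,k$. We fix $L$ large, and then
$J>0$.

In both cases the sum of the pulses satisfies \eqref{lower}, and for $m>\alpha$
\[
\omega_m(\e)\le C\sum_j\e_j^\alpha\min(1,\e/\e_j)^m\le C\e^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(b)]
Fix $1<\sigma'<\sigma$ and a nonzero function $\chi\ge0$ of Gevrey order $\sigma'$,
with compact support in $(t_0,T)$. Let
\[
f(t)=\e\,\delta\,\chi(t)\cos\big(g(T-t)/\e\big),\qquad
\delta=\exp\big(-\sigma(g/\Omega\e)^{1/\sigma}\big).
\]
From $y^j\E^{-y}\le j!$ we get $\delta\,(g/\e)^j\le\Omega^j(j!)^\sigma$. Since
$\binom ji((j-i)!)^\sigma\le(j!/i!)^\sigma$ and $\sigma'<\sigma$, Leibniz' rule gives
$|f^{(j)}|\le C_\chi\,\e\,\Omega^j(j!)^\sigma$. The sum of the pulses thus satisfies
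\eqref{gev} if the $\e_j$ decrease fast enough.

Put $\hat\chi(y)=\int\chi(T-s)\E^{\I ys}\,\D s$. By the behavior of $\mathsf m$ at $g$
and the rapid decay of $\hat\chi$,
\begin{align*}
\frac1\e\int\D t\,\chi(t)\,\E^{\I g(T-t)/\e}\,\Phi\Big(\frac{T-t}{\e}\Big)
&=\frac1{2\I\e}\int\Big(\hat\chi\Big(\frac{g+\nu}\e\Big)
-\hat\chi\Big(\frac{g-\nu}\e\Big)\Big)\D\mathsf m(\nu)\\
&=\e^{-1/2}\Big(\frac{c\sqrt\pi}2\,\E^{\I\pi/4}\int\frac{\chi(T-s)}{\sqrt s}\,\D s+o(1)\Big).
\end{align*}
We take the real part and insert it into \eqref{lin}, where $\beta=\Or(\delta)$. This
gives $|\Delta\p^\e|\ge c'\e^{1/2}\delta$ for small $\e$, with $c'>0$. The earlier
pulses are negligible because $\sigma'<\sigma$. Hence the upper limit in (b) is at
least $-\sigma(g/\Omega)^{1/\sigma}$. The reverse inequality is Theorem \ref{th2}.
\end{proof}

\subsection{Landau levels}

To stay within a H\"older class the pulses must last for a macroscopic time, and all
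electrons must be in resonance with them. This is why we turn to flat bands. Let $d=2$
and $D=(p_1,p_2-x_1)$, where $p_j=-\I\partial_{x_j}$. We fill the lowest Landau level,
which has density $1/2\pi$. Fix $0\le\chi\in C_c^\infty((0,1))$ with integral one, and
let $T=2$.

\begin{proof}[Proof of Theorem \ref{th3}(c) for $\alpha>1$]
Take $H(t)=\frac12D^2+a(t)\cdot D$ with $a(t)\in\R^2$, and put
$\mathsf a=a_1+\I a_2$. As in Kohn's theorem \cite{Ko}, the Heisenberg equation for
$v=D+a$ is closed. It gives $W^*(v_1+\I v_2)W=z(t)P_0$, where
$\dot z=-\I z/\e+\dot{\mathsf a}$ and $z(0)=0$. Therefore
\[
\Delta\p^\e_1+\I\Delta\p^\e_2=\frac{\mathsf a(T)-\mathsf a(0)-z(T)}{2\pi\I},\qquad
|z(T)|=\Big|\int\D t\,\E^{\I t/\e}\,\dot{\mathsf a}(t)\Big| .
\]
Choose $\dot{\mathsf a}(t)=\chi(t)\sum_{j\ge1}2^{-j\alpha}\E^{-\I2^jt}$, a lacunary
series of class $C^\alpha$. Both $z(T)$ and, by Theorem \ref{th1}, $\Er(\e)$ tend to
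zero. This identifies \eqref{KSV} and shows that $\Er=|z(T)|/2\pi$. For $\e=2^{-j}$ we
have $|z(T)|=\e^\alpha(1+o(1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(c) for $\alpha<1$]
We first excite the electrons while the bands are flat, and then give the bands a
slope. Let $w=\cos x_1$, $q=\sin2x_1$, and
\[
H(t)=\tfrac12\big(p_1-f(t)w'\big)^2+\tfrac12(p_2-x_1)^2+\lambda(t)\,q .
\]
Here $f(0)=0$, the derivative $\beta=\dot f$ is supported in $(0,1)$, and
$0\le\lambda\in C_c^\infty((1,2))$ is small and nonzero. The energy $E=1$ stays in a
gap. We consider the transport in the direction $x_2$.

Decompose according to $p_2=k$ and put $y=x_1-k$, $p=-\I\partial_y$. After the gauge
transformation $\E^{\I fw}$, the fiber equation is
\[
\I\e\dot\ph=(h+\e\beta w)\ph,\qquad h=h_0+\lambda(t)\sin2(y+k),\qquad
h_0=\tfrac12(p^2+y^2),
\]
with $w=\cos(y+k)$ and $v_2=-y$. Let $\phi_n$ be the Hermite functions, so that
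$\ph(0)=\phi_0$. Let $E_n(k,t)$ and $\phi_n(k,t)$ be the eigenvalues and real
normalized eigenfunctions of $h$. The trace per volume is $1/2\pi$ times the mean of
the fiber trace over $k\in[0,2\pi]$.

The occupied state of $H(t)$ is $\Psi=\E^{\I fw}\phi_0(k,t)$, and the integrand of
\eqref{KSV} in the fiber is
$\partial_t(\I\langle\Psi,\partial_k\Psi\rangle)-\partial_k(\I\langle\Psi,\dot\Psi\rangle)$,
with $\partial_k$ taken at fixed $x_1$. The first inner product vanishes and the
second is periodic in $k$. Hence $\Delta\p^{\rm KSV}_2=0$.

By Ehrenfest's equation for $p$, the charge transported in the fiber $k$ is
\begin{equation}\label{ehr}
\langle\ph(2),p\,\ph(2)\rangle+\int_0^1\D t\,\beta\,\langle\ph,w'\ph\rangle
+\langle\ph(1),Y\ph(1)\rangle,
\end{equation}
where $Y=\e^{-1}\int_1^2\tilde U^*(\partial_kh)\tilde U\,\D t$ and $\tilde U(t)$ is
the propagator of $h$ from time $1$. We evaluate this for
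\[
\beta=\beta_0+\e^\alpha\chi(t)\cos(t/\e),
\]
where $\beta_0\in C_c^\infty((0,1))$ collects the earlier pulses and is small in
$L^1$. All estimates below are uniform in $k$.

\emph{The interval $[0,1]$.} The operator
$\tilde w(\tau)=\E^{\I h_0\tau}w\E^{-\I h_0\tau}$ is $2\pi$-periodic in $\tau$. Its
mean $\bar w$ is the diagonal part of $w$, and $\tilde w-\bar w$ has a bounded
primitive. One integration by parts shows that the interaction picture propagator
belonging to $\beta_0$ is $\E^{-\I f_0(t)\bar w}+\Or(\e)$, where
$f_0(t)=\int_0^t\beta_0$. We treat the new pulse to first order, with an error
$\Or(\e^{2\alpha})$. It is resonant only with the transition from $\phi_0$ to
$\phi_1$. So $\ph(1)=c\,\phi_0+\xi$, with $\xi\perp\phi_0$ and
$\xi=\e^\alpha z\,\phi_1+o(\e^\alpha)$, where
\[
|z|^2=\tfrac14|w_{10}|^2\Big|\int\D t\,\chi\,\E^{\I f_0(w_{11}-w_{00})}\Big|^2
=\tfrac18\,\E^{-1/2}\sin^2k\;\big(1+\Or(\|\beta_0\|_{L^1})\big).
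\]
Throughout $[0,1]$ the vector $\ph$ is within $\Or(\e^\alpha)$ of a multiple of
$\phi_0$. Since $\langle\phi_0,w'\phi_0\rangle$ has mean zero in $k$, the second term
of \eqref{ehr} has mean $\Or(\e^\alpha)$.

\emph{The interval $[1,2]$.} For $n=0,1$ the adiabatic theorem \cite{Ka} gives
$\tilde U(t)\phi_n=\exp(-\frac\I\e\int_1^tE_n)\,\phi_n(k,t)+\Or(\e)$. So $\ph(2)$ is
within $\Or(\e^\alpha)$ of a multiple of $\phi_0$. As $\|p\ph\|$ is bounded, the first
term of \eqref{ehr} is $\Or(\e^\alpha)$. Next we insert
$(\partial_kh)\phi_n=(\partial_kE_n)\phi_n+(E_n-h)\partial_k\phi_n$ into $Y$ and
integrate the last term by parts. This yields
\[
Y\phi_n=\frac1\e\Big(\int_1^2\partial_kE_n\,\D t\Big)\phi_n+\Or(1),\qquad n=0,1 .
\]
Since $\|Y\|\le C/\e$ and $|c|^2=1-\|\xi\|^2$, we obtain
\[
\langle\ph(1),Y\ph(1)\rangle=\langle\phi_0,Y\phi_0\rangle
+\e^{2\alpha-1}\Big(|z|^2\int_1^2\partial_k(E_1-E_0)\,\D t+o(1)\Big).
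\]
The mean of $\langle\phi_0,Y\phi_0\rangle$ is $\Or(\e)$. This follows from
\eqref{ehr} and Theorem \ref{th1}, both applied with $\beta=0$.

Finally, $\langle\phi_n,\cos(2y)\phi_n\rangle=(-1)^n\E^{-1}$ for $n=0,1$. First order
perturbation theory thus gives
$\partial_k(E_1-E_0)=-4\E^{-1}\lambda\cos2k+\Or(\lambda^2)$. The mean of
$\sin^2k\cos2k$ is $-\frac14$. If $\|\lambda\|_\infty$ and $\|\beta_0\|_{L^1}$ are
small enough, we conclude that
\[
\liminf_{\e\to0}\,\e^{1-2\alpha}\Delta\p^\e_2\ge c_0>0 ,
\]
with $c_0$ independent of $\beta_0$. The inductive construction, started with a small
$\e_1$, now produces $\beta=\chi\sum_j\e_j^\alpha\cos(t/\e_j)$ for which
\eqref{lower} holds. This lacunary series is of class $C^\alpha$, and so
$H\in C^{1+\alpha}(\R;\V)$.
\end{proof}

\end{document}
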